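\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.8,0.85}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]
\newtheorem{openproblem}{Open Problem}[section]

\newcommand{\G}{\mathsf{G}}
\newcommand{\tG}{\widetilde{\mathsf{G}}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NE}{\mathcal{NE}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\PPAD}{\mathcal{PPAD}}
\newcommand{\PSPACE}{\mathcal{PSPACE}}
\newcommand{\GHR}{\mathsf{GHR}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\mux}{\mathsf{mux}}
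\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lft}[1]{\overleftarrow{#1}}
\newcommand{\rgt}[1]{\overrightarrow{#1}}
\newcommand{\problem}[4]{\medskip\noindent{\sf #1}\par\nopagebreak\smallskip
\begin{tabular}{lp{13.5cm}}\hline {\sc I.:} & #2\\ {\sc #3.:} & #4\\ \hline\end{tabular}\par}

\begin{document}

\title{{\bf The Complexity of Strategic Stability\\ in Symmetric Win-Lose Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every bimatrix game has a connected component of Nash equilibria that is {\it strategically stable} in the sense of Kohlberg and Mertens. We determine the complexity of locating one: the problem is $\PSPACE$-complete. The same holds for components that are essential, are hyperstable, contain a Mertens-stable set, or have non-zero index. Hardness persists when the game is both {\it symmetric} and {\it win-lose}. It also persists, for every fixed $\varepsilon<1$, when a profile within total variation distance $\varepsilon$ of a stable component suffices. We use win-lose gadgets to make a curve of equilibria trace a reversible computation. We then extend the analysis of the $\GHR$-symmetrization due to Bil\`o and Mavronicolas from single equilibria to components and trembles.

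The same construction shows that it is $\PSPACE$-hard to decide whether a given equilibrium lies in a stable component, and $\PSPACE$-complete to compute the index of its component.
\end{abstract}

\section{Introduction}

\subsection{Framework and Motivation}

\subsubsection{Strategic Stability and Symmetric Win-Lose Games}

A Nash equilibrium may disappear as soon as the players make mistakes with small probabilities, called {\it trembles}. Some games have no single equilibrium that survives all trembles. Kohlberg and Mertens~\cite{KM86} therefore moved from points to sets. They proved that the Nash equilibria of a finite game form finitely many connected {\it components}, and that at least one component survives every small perturbation. This is the starting point of the theory of {\it strategic stability}. The later definitions of Mertens~\cite{M89} and Hillas~\cite{H90} yield connected sets, so each of their stable sets selects a component. A standard sufficient condition for a component to be stable is that its {\it index} is non-zero~\cite{R94,DR03,GW05}.

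A bimatrix game is {\it win-lose} if its utilities are $0$ or $1$, and it is {\it symmetric} if exchanging the players leaves it unchanged. Bil\`o and Mavronicolas~\cite{BM19} showed that the usual search, decision and counting problems about Nash equilibria remain hard under the two restrictions together. They did not consider stability. We use their method to classify its complexity, which to our knowledge was open even for unrestricted bimatrix games.

\subsubsection{Search and Decision Problems}

The basic computational task is total:
\begin{itemize}
\item[{\it (i)}] Given a bimatrix game, find a Nash equilibrium in a stable component.
\end{itemize}
This asks for much less than a description of a stable set. Three further tasks arise when stability is used to test a prediction:
\begin{itemize}
\item[{\it (ii)}] Decide whether a given Nash equilibrium lies in a stable component.
\item[{\it (iii)}] Decide whether a given strategy is played in some stable component.
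\item[{\it (iv)}] Compute the index of the component of a given Nash equilibrium.
\end{itemize}

\subsubsection{State-of-the-Art and Statement of Results}

Finding a Nash equilibrium of a bimatrix game is $\PPAD$-complete~\cite{CDT09,DGP09}. Finding a proper equilibrium, the classical point-valued refinement, is no harder~\cite{S12}. For stable sets there are algorithms without polynomial bounds on their running time. Wilson~\cite{W92} follows a path to a {\it simply stable} set inside one component, and Vermeulen and Jansen~\cite{VJ05} compute stable sets of bimatrix games. The only lower bound we know for {\it (i)} is the $\PPAD$-hardness inherited from Nash equilibrium. Recently, Kontogiannis, Panageas, Pollatos and Yan~\cite{KPPY26} showed that finding an equilibrium of {\it positive} index in a non-degenerate game is $\mathcal{PPADS}$-complete. These results leave room for {\it (i)} to be a total $\NP$ search problem as well.

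{\em We prove that finding an equilibrium in a stable component is $\PSPACE$-complete, already for symmetric win-lose bimatrix games} (Theorem~\ref{thm:search}). One reduction covers every notion of stability between non-zero index and a weak requirement modelled on that of Wilson. For each fixed $\varepsilon<1$, it is $\PSPACE$-hard even to come within total variation distance $\varepsilon$ of a stable component (Theorem~\ref{thm:approx}). This is optimal among constants, since no distance exceeds $1$. Tasks {\it (ii)} and {\it (iii)} are $\PSPACE$-hard, and {\it (iv)} is $\PSPACE$-complete (Theorem~\ref{thm:decision}).

\subsection{The Techniques}

The key idea of~\cite{BM19} is to design a win-lose game whose equilibria are under control, and then to apply the $\GHR$-symmetrization~\cite{GHR63}. The result is again win-lose, and {\em all} of its equilibria, symmetric or not, are {\it balanced mixtures}~\cite{JPT86} of the original ones. We apply this idea to the topology of the equilibrium set.

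\subsubsection{Win-Lose Gadgets}

Our gadgets are networks in which the value of a node is one minus the sum of its inputs, truncated at zero. Such networks perform exact piecewise linear arithmetic, and their solutions are the equilibria of a win-lose game. A cycle of two nodes supplies a free parameter $t\in[0,1]$, which we use as time. Two extra strategies, never played in equilibrium, control this parameter. A tremble on the first drives $t$ to $0$, and a tremble on the second drives it to $1$. So a stable component must contain equilibria with $t=0$ and with $t=1$.

\subsubsection{The Win-Lose Reduction}

As $t$ grows, two registers run a reversible computation of exponential length. This alone gives no hardness for {\it (i)}, because the start of the computation is easy to find. We add a {\it latch}, which may hold any guess of the output when $t=0$, and which is forced to hold the true output when $t=1$. Exactly one component joins $t=0$ to $t=1$, and the latch holds the true output at {\em every} point of it.

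\subsubsection{The $\GHR$-Symmetrization}

We observe that the correspondence of~\cite{BM19} between equilibria and balanced mixtures is a homeomorphism, and we determine the effect of trembles on it. At most three components of the symmetrized game are stable. Two of them are exchanged by swapping the players, so the third has odd index.

\subsection{Three-Steps Plan of the $\PSPACE$-Hardness Proof}

\begin{center}
\fbox{\begin{minipage}{5.9in}
\begin{itemize}
\item \underline{{\it Step 1:}} Turn quantified Boolean formulas into a network. The only component of solutions that joins $t=0$ to $t=1$ displays their truth values (Proposition~\ref{prop:network}).
\item \underline{{\it Step 2:}} Turn the network into a win-lose game $\G$ with two control strategies (Lemma~\ref{lem:phi}).
\item \underline{{\it Step 3:}} Pass to $\tG=\GHR(\G)$. Each equilibrium in a stable component of $\tG$ puts almost all of its probability on a block of strategies named by the truth values (Propositions~\ref{prop:three} and~\ref{prop:mass}).
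\end{itemize}
\end{minipage}}
\end{center}

\subsection{Evaluation and Comparison to Related Work}

\subsubsection{Complexity Results}

The closest earlier result is due to Goldberg, Papadimitriou and Savani~\cite{GPS13}. They showed that it is $\PSPACE$-complete to find the particular equilibrium reached by the Lemke--Howson algorithm or by several homotopy methods, including the tracing procedure. Encoding a reversible computation in a path of fixed points is their idea, building on~\cite{P94}. Their problems prescribe a path and ask for its far end. Our problem is posed by a solution concept, and any point of any stable component is an acceptable answer. The latch is what makes all of these points hard to find.

Our games are degenerate, as they must be. In a non-degenerate game every equilibrium is stable, and {\it (i)} is the ordinary search problem.

\subsubsection{Borrowed Tools}

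The description of the equilibria of the $\GHR$-symmetrization comes from~\cite{JPT86} and, for win-lose games, from~\cite[Section 6]{BM19}. We reprove it in the coordinates we need. The network equations are those of public goods games in directed networks~\cite{PP21}, and our gates are those of {\L}ukasiewicz logic. The passage from a network to a game uses imitation games~\cite{CS05,MT10}. Continua of fixed points that join the two ends of a homotopy go back to Browder~\cite{B60}. The pruning argument in Theorem~\ref{thm:approx} is of the kind used for membership comparable sets~\cite{BKS95,O95}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} defines stability and the computational problems. Sections~\ref{sec:gadgets}, \ref{sec:reduction} and~\ref{sec:ghr} treat the gadgets, the reduction and the symmetrization. Section~\ref{sec:results} derives the complexity results, and Section~\ref{sec:open} lists open problems.

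\section{Framework and Preliminaries}\label{sec:prelim}

\subsection{Games, Components and Index}

A {\it bimatrix game} $\G=\langle\R,\C\rangle$ is a pair of matrices of the same size; they are rational when the game is an input. The mixed profile $\sigma=\langle\sigma_1,\sigma_2\rangle$ gives utilities $\sigma_1^{\rm T}\R\sigma_2$ and $\sigma_1^{\rm T}\C\sigma_2$. It is a {\it Nash equilibrium} if every strategy played with positive probability is a best-response. The game is {\it symmetric} if $\C=\R^{\rm T}$, and {\it win-lose} if all entries are $0$ or $1$. We write $\NE(\G)$ for the set of Nash equilibria. A {\it component} of $\G$ is a connected component of $\NE(\G)$.

For a non-negative vector $z$, write $|z|$ for the sum of its entries. The {\it distance} between two mixed profiles is the larger of the two total variation distances between the corresponding mixed strategies.

A game is {\it non-degenerate} if no mixed strategy has more pure best-responses than strategies in its support. Such games are dense, and they have finitely many equilibria. Adding a constant to all utilities changes neither equilibria nor indices, so we may assume positive matrices when discussing the index. We use the following standard facts~\cite{S74,R94,GW97}.

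\begin{fact}\label{fact:index}
\leavevmode
\begin{enumerate}
\item[{\sf (F.1)}] In a non-degenerate game with positive matrices, an equilibrium with supports $I$ and $J$ has $|I|=|J|$. It is the unique solution of the linear equations expressing indifference on these supports and total probability $1$. The submatrices $\R_{IJ}$ and $\C_{IJ}$ are non-singular, and the {\em index} of the equilibrium is $(-1)^{|I|+1}\,\mathrm{sign}(\det\R_{IJ}\cdot\det\C_{IJ})$.
\item[{\sf (F.2)}] Each component $\K$ of a game $\G$ has an integer {\em index} $\ind(\K)$ with this property. For every small enough neighborhood $U$ of $\K$, and every non-degenerate game close enough to $\G$, the indices of the equilibria in $U$ add up to $\ind(\K)$.
\item[{\sf (F.3)}] The indices of the components of a game add up to $1$.
\end{enumerate}
\end{fact}

\noindent By {\sf (F.1)} and {\sf (F.2)}, swapping the two players preserves the index.

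\subsection{Strategic Stability}

A {\it tremble} is a pair $\xi=\langle\xi_1,\xi_2\rangle$ of non-negative vectors, indexed by the strategies of the two players, with $|\xi_i|<1$. In the perturbed game $\G[\xi]$, player $i$ must choose a mixed strategy $\sigma_i\ge\xi_i$. Thus such a profile $\sigma$ is an equilibrium of $\G[\xi]$ exactly when
\begin{equation}\label{eq:tremble}
\sigma_i(s)=\xi_i(s)\quad\text{for every player $i$ and every strategy $s$ of $i$ that is not a best-response in $\sigma$.}
\end{equation}

\begin{definition}
A closed set $X\subseteq\NE(\G)$ is {\em prestable} if for every $\varepsilon>0$ there is a $\delta>0$ such that $\G[\xi]$ has an equilibrium within distance $\varepsilon$ of $X$ whenever all entries of $\xi$ lie in $(0,\delta)$.
\end{definition}

\noindent The stable sets of Kohlberg and Mertens are the minimal prestable sets, and a component contains one if and only if it is prestable. Our lower bounds need only the following weaker property.

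\begin{definition}\label{def:weak}
A component $\K$ is {\em weakly stable} if for each player $i$ and each strategy $s$ of $i$ there are trembles $\xi^r\to0$ and equilibria $\sigma^r$ of $\G[\xi^r]$ such that $\xi^r_i(s)$ is strictly larger than every other entry of $\xi^r$, and $\sigma^r$ converges to a point of $\K$.
\end{definition}

\begin{lemma}\label{lem:sandwich}
A component of non-zero index is prestable, and a prestable component is weakly stable.
\end{lemma}

\begin{proof}
Let $\ind(\K)\ne0$, and let $U$ be a small closed neighborhood of $\K$. By {\sf (F.2)}, every non-degenerate game close to $\G$ has an equilibrium in $U$. By density and compactness, so does every game close to $\G$. The substitution $\sigma_i=\xi_i+(1-|\xi_i|)\tau_i$ identifies $\G[\xi]$ with a bimatrix game in the variables $\tau_i$, whose matrices tend to those of $\G$ as $\xi\to0$. Hence $\K$ is prestable. For the second claim, choose positive trembles $\xi^r\to0$ with the required largest entry, and pass to a convergent subsequence of equilibria.
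\end{proof}

\begin{definition}
A {\em stability notion} is a property $\Pi$ of components that holds for every component of non-zero index and that implies weak stability.
\end{definition}

By Lemma~\ref{lem:sandwich}, non-zero index, prestability and weak stability are stability notions. The proof shows the same for {\it essential} components, which are those that survive all small perturbations of the utilities. Hyperstability implies essentiality and follows from non-zero index~\cite{GW05}, so it is a stability notion too. So is containing a Mertens-stable set: these sets are connected and prestable~\cite{M89}, and each component of non-zero index contains one~\cite{DR03}. The stable sets of Hillas~\cite{H90} are also connected and prestable, so our lower bounds for search apply to them. None of our proofs depends on these examples.

\subsection{Computational Problems about Stable Components}

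Fix a stability notion $\Pi$. Below, {\sc I.}, {\sc O.} and {\sc Q.} abbreviate instance, output and question.

\problem{STABLE NASH$(\Pi)$}{A bimatrix game $\G$.}{O}{A rational Nash equilibrium in a component with property $\Pi$.}

\problem{$\varepsilon$-STABLE NASH$(\Pi)$}{A bimatrix game $\G$.}{O}{A rational mixed profile within distance $\varepsilon$ of a component with property $\Pi$.}

\problem{IS STABLE$(\Pi)$}{A bimatrix game $\G$ and a rational Nash equilibrium $\sigma$.}{Q}{Does the component of $\sigma$ have property $\Pi$?}

\problem{$\exists$ STABLE WITH GIVEN STRATEGY$(\Pi)$}{A bimatrix game $\G$ and a strategy $s$ of player $1$.}{Q}{Is there an equilibrium $\sigma$ with $\sigma_1(s)>0$ in a component with property $\Pi$?}

\problem{INDEX}{A bimatrix game $\G$ and a rational Nash equilibrium $\sigma$.}{O}{The index of the component of $\sigma$.}

\medskip
A search problem is {\it $\PSPACE$-hard} if every oracle for it allows each language in $\PSPACE$ to be decided in polynomial time. It is {\it $\PSPACE$-complete} if it can also be solved in polynomial space. We reduce from the $\PSPACE$-complete problem of evaluating a closed, prenex quantified Boolean formula, which we call a {\it formula} for short.

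\section{Win-Lose Gadgets}\label{sec:gadgets}

\subsection{Networks}

A {\it network} is a finite set $V$ of nodes, with a set $\In(v)\subseteq V\setminus\{v\}$ of {\it inputs} for each node $v$. A {\it solution} is a vector $z\in[0,1]^V$ with
\[
z_v=\max\Bigl\{0,\;1-\sum_{w\in\In(v)}z_w\Bigr\}\qquad\text{for all }v\in V.
\]
Equivalently, $z\ge0$ and $z_v+\sum_{w\in\In(v)}z_w\ge1$ for all $v$, with equality whenever $z_v>0$. A node is {\it tight} at $z$ if equality holds for it. The solutions form a compact set $\cZ$.

For $a,c\in[0,1]$, set $\neg a=1-a$ and $a\ominus c=\max\{0,a-c\}$. A {\it system} consists of one free variable $t\in[0,1]$ and further variables in $[0,1]$. Each further variable $v$ has an equation $v=F_v$, where $F_v$ is an acyclic circuit over $1$, $\neg$ and $\ominus$ that may read all the variables.

\begin{lemma}\label{lem:compile}
A system can be converted in linear time into a network that has a node for each variable, and nodes $\bar t$ and $o$ with
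\[
\In(t)=\{\bar t\},\qquad \In(\bar t)=\{t\},\qquad \In(o)=\emptyset .
\]
Restriction to the variables is a homeomorphism from the solutions of the network to those of the system.
\end{lemma}

\begin{proof}
The equations of $t$ and $\bar t$ say exactly that $z_t+z_{\bar t}=1$, and $z_o=1$. A node with a single input of value $a$ has value $\neg a$. For $a\ominus c$, take a node whose inputs are a new node for $\neg a$ and the node for $c$. Build the circuits from these nodes. Give each variable $v\neq t$ a single input, namely a new node for $\neg F_v$. The values of all added nodes are continuous functions of the variables, and the equation of node $v$ becomes $v=F_v$.
\end{proof}

\subsection{The Arithmetic Gadgets}

The following operations have circuits of constant size:
\begin{align*}
a\oplus c&=\neg(\neg a\ominus c)=\min\{1,a+c\},\\
a\wedge c&=a\ominus(a\ominus c)=\min\{a,c\},\qquad a\vee c=\neg(\neg a\wedge\neg c)=\max\{a,c\},\\
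\rho(a)&=(a\ominus\neg a)\oplus(a\ominus\neg a),\\
T(a)&=(a\oplus a)\wedge(\neg a\oplus\neg a)=\min\{2a,2-2a\},\\
\mux(p;a,c)&=(\neg p\wedge a)\vee(p\wedge c)\vee(a\wedge c).
\end{align*}
The last one is the classical hazard-free multiplexer. We apply $\rho$ and $\mux$ to vectors coordinate by coordinate. We evaluate Boolean circuits on $[0,1]$ by means of $\neg$, $\wedge$ and $\vee$.

The function $\rho$ equals $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. So it {\it rounds}:
\begin{equation}\label{eq:round}
\rho(x)=w\qquad\text{whenever $w$ is Boolean and }\|x-w\|_\infty<\tfrac14 .
\end{equation}
For all $a,c,p\in[0,1]$,
\begin{equation}\label{eq:mux}
\mux(0;a,c)=a,\qquad\mux(1;a,c)=c,\qquad\mux(p;a,a)=a .
\end{equation}
Finally, the equation $v=a\ominus v$ has the unique solution $v=a/2$. We call it a {\it halving equation}.

\subsection{The Clock Gadget}

Let $K=2^\kappa$ with $\kappa\ge2$, and write $\theta=Kt$. Define continuous functions $p$ and $q$ of period $4$ by
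\[
(p(\theta),q(\theta))=
\begin{cases}
(\theta,0)&0\le\theta\le1,\\
(1,\theta-1)&1\le\theta\le2,\\
(3-\theta,1)&2\le\theta\le3,\\
(0,4-\theta)&3\le\theta\le4.
\end{cases}
\]
So $(p,q)$ travels around the boundary of the unit square. Define also a start signal $\alpha(\theta)=\min\{1,\theta\}$ and an end signal $\omega(\theta)=\max\{0,\theta-K+1\}$.

\begin{lemma}\label{lem:clock}
The values $p(\theta)$, $q(\theta)$, $\alpha(\theta)$ and $\omega(\theta)$ can be computed from $t$ with $O(\kappa)$ gates and halving equations.
\end{lemma}

\begin{proof}
Applying $a\mapsto a\oplus a$ to $t$ a total of $\kappa$ times gives $\alpha$. Applying it to $\neg t$ gives $\neg\omega$. By induction on $j$, the $j$-th iterate of $T$ is $T^j(a)=\dist(2^ja,2\mathbb Z)$. Halving equations and $\oplus$ provide the constant $\frac34$ and the number $a=\frac t2+\frac5{4K}\le1$. Then $2\,T^\kappa(a)=\dist(\theta,\frac32+4\mathbb Z)$. Since
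\[
p(\theta)=\min\bigl\{1,\max\{0,\tfrac32-\dist(\theta,\tfrac32+4\mathbb Z)\}\bigr\},
\]
we get $p(\theta)=c\oplus c$ for $c=\frac34\ominus T^\kappa(a)$. As $q(\theta)=p(\theta-1)$, the same circuit computes $q$ from $a=\frac t2+\frac3{4K}$.
\end{proof}

\section{The Win-Lose Reduction}\label{sec:reduction}

Fix a constant $k\ge1$. The input of the reduction is a list of $k$ formulas and an integer $H\ge1$ in unary. We write $b\in\{0,1\}^k$ for the vector of truth values of the formulas. The reduction does not know $b$.

\subsection{Reversible Computations}

We use a theorem of Bennett~\cite{B89} (see also~\cite{LMT00}). A polynomial space computation can be simulated in polynomial space by a deterministic Turing machine in which every configuration has at most one predecessor.

\begin{lemma}\label{lem:reversible}
From the formulas one can compute in polynomial time integers $n$ and $m$, in unary, and Boolean circuits $\Succ,\Pred:\{0,1\}^n\to\{0,1\}^n$ and $\Out:\{0,1\}^n\to\{0,1\}^k$ with the following property. For $M=2^m$, the sequence $x^0=0^n$, $x^{j+1}=\Succ(x^j)$ satisfies
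\[
\Pred(x^{j+1})=x^j\quad(0\le j<M),\qquad\Out(x^M)=b .
\]
\end{lemma}

\begin{proof}
Take a reversible polynomial space machine that computes $b$. Choose $m$ of polynomial size so that it halts within $2^m$ steps. A state is a configuration together with a counter of $m+1$ bits, initially zero. The circuit $\Succ$ advances the machine if it has not halted, and otherwise increments the counter. The circuit $\Pred$ decrements the counter if it is positive, and otherwise returns the predecessor configuration, if there is one. The circuit $\Out$ reads the output from the configuration. Encode each state by its bitwise exclusive-or with the initial state, so that $x^0=0^n$.
\end{proof}

\subsection{The Reduction}

Use the clock gadget with $K=4M$. The variables of its halving equations are continuous functions of $t$, and we suppress them. The remaining variables are two {\it registers} $x,y\in[0,1]^n$ and a {\it latch} $u\in[0,1]^k$. Define four maps of the pair $(x,y)$:
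\begin{align*}
f_0&=\bigl(\rho(x),\,\rho(x)\bigr), & f_1&=\bigl(\rho(x),\,\Succ(\rho(x))\bigr),\\
f_2&=\bigl(\Pred(\rho(y)),\,\rho(y)\bigr), & f_3&=\bigl(\rho(y),\,\rho(y)\bigr).
\end{align*}
The clock cycles through them by means of
\[
(X,Y)=\mux\bigl(q;\ \mux(p;f_0,f_1),\ \mux(p;f_3,f_2)\bigr).
\]
The system consists of the clock and the following equations, where $\alpha$ is applied to every coordinate of $X$:
\begin{equation}\label{eq:system}
x=\alpha\wedge X,\qquad y=Y,\qquad u=\mux\bigl(\omega;\ \rho(u),\ \Out(\rho(x))\bigr).
\end{equation}

Convert the system into a network by Lemma~\ref{lem:compile}. Using negations, add for each $i\in[k]$ two nodes of value $u_i$ and two nodes of value $\neg u_i$. Call the resulting node set $V_0$; it does not depend on $H$. For each $w\in\{0,1\}^k$, add a {\it block} $B_w$ of $H$ nodes. Each node of $B_w$ has $2k$ inputs: for each $i$, the two nodes of value $|u_i-w_i|$. Block nodes are inputs of no node.

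Let $V$ be the set of all nodes and $\cZ$ the set of solutions. The network is constructed in polynomial time. We identify a solution with its tuple $(t,x,y,u)$, which determines it continuously.

\subsection{Properties of the Solutions}

Define a continuous path $\gamma:[0,K]\to[0,1]^{2n}$ as follows. For $\theta=4j+s$, with $0\le j<M$ and $0\le s\le4$, its value is in the last column below. The middle column follows from~\eqref{eq:mux}.

\begin{center}
\begin{tabular}{||c|l|l||}
\hline
Phase & The map $(X,Y)$ & The point $\gamma(\theta)$\\
\hline\hline
$0\le s\le1$ & $\mux(s;f_0,f_1)$ & $\bigl(x^j,\ \mux(s;x^j,x^{j+1})\bigr)$\\
$1\le s\le2$ & $\mux(s-1;f_1,f_2)$ & $(x^j,\ x^{j+1})$\\
$2\le s\le3$ & $\mux(3-s;f_3,f_2)$ & $\bigl(\mux(3-s;x^{j+1},x^j),\ x^{j+1}\bigr)$\\
$3\le s\le4$ & $\mux(4-s;f_0,f_3)$ & $(x^{j+1},\ x^{j+1})$\\
\hline
\end{tabular}
\end{center}

\noindent We first prove that the register equations are constant near this path.

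\begin{lemma}\label{lem:isolated}
If $\|(x,y)-\gamma(\theta)\|_\infty<\frac14$, then $(\alpha\wedge X,\,Y)=\gamma(\theta)$.
\end{lemma}

\begin{proof}
We check that $(X,Y)=\gamma(\theta)$ in each phase, using~\eqref{eq:round} and~\eqref{eq:mux}.
\begin{itemize}
\item \underline{$0\le s\le1$:} Here $\rho(x)=x^j$, so $f_0=(x^j,x^j)$ and $f_1=(x^j,x^{j+1})$.
\item \underline{$1\le s\le2$:} Here $\rho(x)=x^j$ and $\rho(y)=x^{j+1}$. Since $\Pred(x^{j+1})=x^j$, both $f_1$ and $f_2$ equal $(x^j,x^{j+1})$.
\item \underline{$2\le s\le3$:} Here $\rho(y)=x^{j+1}$, so $f_3=(x^{j+1},x^{j+1})$ and $f_2=(x^j,x^{j+1})$.
\item \underline{$3\le s\le4$:} Here $\rho(x)=\rho(y)=x^{j+1}$, so $f_0=f_3=(x^{j+1},x^{j+1})$.
\end{itemize}
It remains to see that $\alpha\wedge X=X$. For $\theta\ge1$ we have $\alpha=1$, and for $\theta\le1$ we have $X=x^0=0^n$.
\end{proof}

\noindent Set $\Gamma=\{(t,\gamma(Kt),b)\mid 0\le t\le1\}$.

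\begin{proposition}\label{prop:network}
The following conditions hold:
\begin{enumerate}
\item[{\sf (C.1)}] $\Gamma$ is a connected subset of $\cZ$, which is open and closed in $\cZ$.
\item[{\sf (C.2)}] Every connected subset of $\cZ$ that contains a solution with $t=0$ and a solution with $t=1$ is contained in $\Gamma$.
\item[{\sf (C.3)}] At each solution in $\Gamma$, the nodes of $B_b$ have value $1$. The nodes of all other blocks have value $0$ and are not tight.
\item[{\sf (C.4)}] For each $w\in\{0,1\}^k$, the tuple $(0,0^n,0^n,w)$ gives a rational solution $z^w$, computable in polynomial time. It lies in $\Gamma$ if and only if $w=b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma^+$ be the set of solutions with $(x,y)=\gamma(Kt)$. It is closed. By Lemma~\ref{lem:isolated}, it equals the set of solutions with $\|(x,y)-\gamma(Kt)\|_\infty<\frac14$, so it is also open in $\cZ$. By the same lemma, every pair $(x,y)=\gamma(Kt)$ satisfies the first two equations of~\eqref{eq:system}.

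Consider the latch equation at such a pair. For $\theta\le K-1$ we have $\omega=0$, and the equation reads $u=\rho(u)$. For $\theta\ge K-1$ we have $x=x^M$, and it reads $u=\mux(\omega;\rho(u),b)$. In both cases, its right-hand side equals $b$ whenever $\|u-b\|_\infty<\frac14$. Hence $\Gamma\subseteq\cZ$, and $\Gamma$ consists exactly of the solutions in $\Gamma^+$ with $\|u-b\|_\infty<\frac14$. So $\Gamma$ is open in $\cZ$. It is compact and connected because it is a continuous image of $[0,1]$. This proves {\sf (C.1)}.

For {\sf (C.2)}, note that at $t=0$ we have $\alpha=p=q=0$. This forces $x=0^n$ and then $y=\rho(x)=0^n$. So every solution with $t=0$ lies in $\Gamma^+$, and a connected set containing such a solution is contained in $\Gamma^+$. At $t=1$ we have $\omega=1$, so a solution in $\Gamma^+$ with $t=1$ has $u=b$. The connected set therefore meets $\Gamma$, and by {\sf (C.1)} it is contained in $\Gamma$.

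For {\sf (C.3)}, let $u=b$. The inputs of a node in $B_w$ add up to twice the Hamming distance between $w$ and $b$. This is $0$ for $w=b$, and at least $2$ otherwise.

For {\sf (C.4)}, the latch equation at $t=0$ is $u=\rho(u)$, which every Boolean vector satisfies. The values of all nodes are then multiples of $\frac1{4K}$, and they are obtained by evaluating the circuits. The last assertion follows from the definition of $\Gamma$.
\end{proof}

\subsection{The Win-Lose Game}

Add two {\it control strategies} $d$ and $\bar d$, and put $W=V\cup\{d,\bar d\}$. Define a $0/1$ matrix $\A$ indexed by $W\times W$ as follows:
\begin{itemize}
\item For $v,w\in V$, set $\A[v,w]=1$ if and only if $w=v$ or $w\in\In(v)$.
\item Set $\A[t,d]=\A[\bar t,\bar d]=1$. All other entries $\A[v,d]$ and $\A[v,\bar d]$ with $v\in V$ are $0$.
\item Rows $d$ and $\bar d$ consist of ones.
\end{itemize}
Let $\R[v,w]=1-\A[v,w]$, and let $\G=\langle\R,\mathsf I\rangle$, where $\mathsf I$ is the identity matrix. This is a win-lose game.

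The ones of $\A$ in rows $t$, $\bar t$ and $o$ are in the columns $\{t,\bar t,d\}$, $\{t,\bar t,\bar d\}$ and $\{o\}$, respectively. Hence, for every vector $\nu\ge0$,
\begin{equation}\label{eq:rows}
(\R\nu)_t+(\R\nu)_o\ge|\nu|,\qquad
(\R\nu)_t-(\R\nu)_{\bar t}=\nu_{\bar d}-\nu_d,\qquad
(\R\nu)_d=(\R\nu)_{\bar d}=0 .
\end{equation}
In particular, $\R$ has no zero column. So $\G$ has the {\it positive utility property} of~\cite{BM19}.

We describe the equilibria of $\G$ in homogeneous coordinates. Let $\cL$ be the set of pairs $(\mu,\nu)$ of non-negative vectors indexed by $W$ such that, for all $v\in W$,
\begin{equation}\label{eq:lcp}
(\R\nu)_v\le1,\qquad\mu_v\le1,\qquad\mu_v>0\Rightarrow(\R\nu)_v=1,\qquad\nu_v>0\Rightarrow\mu_v=1 .
\end{equation}
The set $\cL$ is closed, and it is bounded by~\eqref{eq:rows}. In $\cL$ we have $\mu=0$ if and only if $\nu=0$. Every non-zero point has some $\mu_v=1$, so the point $0$ is isolated. By~\eqref{eq:rows}, both $\mu$ and $\nu$ vanish on $d$ and $\bar d$. Below we extend vectors indexed by $V$ by zeros on $d$ and $\bar d$.

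\begin{lemma}\label{lem:phi}
The formula $\varphi(\mu,\nu)=\nu/(|\nu|-1)$ defines a continuous map from $\cL\setminus\{0\}$ onto $\cZ$. The preimage of $z$ consists of the pairs with $\nu=z/(|z|-1)$ and $\mu\in[0,1]^V$ such that $\mu_v=1$ when $z_v>0$, and $\mu_v=0$ when $v$ is not tight at $z$.
\end{lemma}

\begin{proof}
Take a non-zero $(\mu,\nu)\in\cL$ and put $c=|\nu|-1$. Since $(\R\nu)_v=|\nu|-(\A\nu)_v$, conditions~\eqref{eq:lcp} give $(\A\nu)_v\ge c$, with equality whenever $\nu_v>0$. For such a $v$ we get $c\ge\nu_v>0$. So $z=\nu/c$ is well defined and is a solution of the network. From $|z|=(c+1)/c$ we get $c=1/(|z|-1)$, and thus $\nu=z/(|z|-1)$.

Conversely, let $z\in\cZ$. Then $|z|\ge z_t+z_{\bar t}+z_o=2$. Put $c=1/(|z|-1)$ and $\nu=cz$, so that $|\nu|=1+c$. For $v\in V$,
\[
(\R\nu)_v=1+c\,\bigl(1-(\A z)_v\bigr)\le1,
\]
with equality exactly when $v$ is tight. So $(\mu,\nu)$ satisfies~\eqref{eq:lcp} exactly for the stated vectors $\mu$. The indicator vector of the support of $z$ is one of them.
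\end{proof}

\begin{corollary}\label{cor:Lambda}
The set $\Lambda=\varphi^{-1}(\Gamma)$ is a connected component of $\cL$.
\end{corollary}

\begin{proof}
By {\sf (C.1)}, $\Lambda$ is open and closed in $\cL$, and so compact. Suppose it is the disjoint union of two non-empty compact sets. Each preimage of a point is convex by Lemma~\ref{lem:phi}, so it lies in one of the two. Their images then split $\Gamma$ into two disjoint non-empty compact sets, contradicting {\sf (C.1)}.
\end{proof}

\section{The Win-Lose $\GHR$-Symmetrization}\label{sec:ghr}

\subsection{Definition}

The $\GHR$-symmetrization of $\G=\langle\R,\mathsf I\rangle$ is the symmetric win-lose game
\[
\tG=\langle\mathsf S,\mathsf S^{\rm T}\rangle,\qquad
\mathsf S=\begin{pmatrix}0&\R\\ \mathsf I&0\end{pmatrix}.
\]
Each $v\in W$ gives two strategies: $v$ in the first half and $v'$ in the second. As in~\cite{BM19}, write $\lft{\sigma_i}$ and $\rgt{\sigma_i}$ for the two halves of a mixed strategy $\sigma_i$, both indexed by $W$. Against $\sigma_2$, player $1$ gets
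\begin{equation}\label{eq:payoffs}
(\R\rgt{\sigma_2})_v\ \text{ from strategy }v,\qquad\lft{\sigma_2}(v)\ \text{ from strategy }v'.
\end{equation}
The same holds with the players exchanged. Let $\pi_i=\pi_i(\sigma)$ be the best-response utility of player $i$. It is continuous in $\sigma$, and it is positive by~\eqref{eq:rows} and~\eqref{eq:payoffs}.

\subsection{Characterization of the Components}

The next lemma is the balanced mixture characterization of~\cite{BM19,JPT86}, with continuity added. Define
\[
h_1(\sigma)=\Bigl(\frac{\lft{\sigma_1}}{\pi_2},\,\frac{\rgt{\sigma_2}}{\pi_1}\Bigr),\qquad
h_2(\sigma)=\Bigl(\frac{\lft{\sigma_2}}{\pi_1},\,\frac{\rgt{\sigma_1}}{\pi_2}\Bigr).
\]

\begin{lemma}\label{lem:homeo}
The map $h=(h_1,h_2)$ is a homeomorphism from $\NE(\tG)$ onto $(\cL\times\cL)\setminus\{(0,0)\}$. Its inverse sends $((\mu^1,\nu^1),(\mu^2,\nu^2))$ to the profile in which $\sigma_1$ is proportional to $(\mu^1,\nu^2)$ and $\sigma_2$ is proportional to $(\mu^2,\nu^1)$.
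\end{lemma}

\begin{proof}
Let $\sigma$ be an equilibrium. By~\eqref{eq:payoffs}, the first and third conditions in~\eqref{eq:lcp} for $h_1(\sigma)$ are the best-response conditions on the first half of the strategies of player $1$. The second and fourth are those on the second half of the strategies of player $2$. Thus $h_1(\sigma)\in\cL$, and likewise $h_2(\sigma)\in\cL$. They are not both zero, and the stated formula recovers $\sigma$.

Conversely, take two points of $\cL$, not both zero. Then $n_1=|\mu^1|+|\nu^2|$ and $n_2=|\mu^2|+|\nu^1|$ are positive. Put $\sigma_1=(\mu^1,\nu^2)/n_1$ and $\sigma_2=(\mu^2,\nu^1)/n_2$. By~\eqref{eq:lcp} and~\eqref{eq:payoffs}, each strategy gives player $1$ at most $1/n_2$, with equality on the support of $\sigma_1$. The same holds for player $2$ with $1/n_1$. So $\sigma$ is an equilibrium with $\pi_1=1/n_2$ and $\pi_2=1/n_1$, and $h(\sigma)$ is the given pair. Both maps are continuous.
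\end{proof}

\noindent Since $\{0\}$ is a component of $\cL$, the components of $\tG$ are exactly the sets
\[
\Lambda_1\ast\Lambda_2:=h^{-1}(\Lambda_1\times\Lambda_2),
\]
where $\Lambda_1$ and $\Lambda_2$ are components of $\cL$, not both $\{0\}$. Swapping the players maps $\Lambda_1\ast\Lambda_2$ to $\Lambda_2\ast\Lambda_1$.

\subsection{Characterization of the Stable Components}

\begin{lemma}\label{lem:tremble}
If $\Lambda_1\ast\Lambda_2$ is weakly stable, then each of $\Lambda_1$ and $\Lambda_2$ is either $\{0\}$ or $\Lambda$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Lambda_1$. Assume $\Lambda_1\ne\{0\}$. Apply Definition~\ref{def:weak} to the strategy $d'$ of player $2$. We get trembles $\xi^r\to0$ with $\xi_2^r(d')>\xi_2^r(\bar d')$, and equilibria $\sigma^r$ of $\tG[\xi^r]$ that converge to some $\sigma\in\Lambda_1\ast\Lambda_2$. Write $h_1(\sigma)=(\mu,\nu)\in\Lambda_1$.

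Against $\sigma_1^r$, the strategy $\bar d'$ gives player $2$ the utility $\lft{\sigma_1^r}(\bar d)$. This tends to $\pi_2(\sigma)\,\mu_{\bar d}=0$, while the best-response utility tends to $\pi_2(\sigma)>0$. So $\bar d'$ is not a best-response for large $r$, and~\eqref{eq:tremble} gives
\[
\sigma_2^r(\bar d')=\xi_2^r(\bar d')<\xi_2^r(d')\le\sigma_2^r(d').
\]
By~\eqref{eq:payoffs} and the middle relation in~\eqref{eq:rows}, player $1$ then gets strictly less from $t$ than from $\bar t$. By~\eqref{eq:tremble} again, $\sigma_1^r(t)=\xi_1^r(t)$, which tends to $0$. Hence $\mu_t=0$, and $\nu_t=0$ by~\eqref{eq:lcp}. So $\varphi(\Lambda_1)$ contains a solution with $z_t=0$.

Now apply Definition~\ref{def:weak} to the strategy $\bar d'$ of player $2$. The same argument, with $d,t$ and $\bar d,\bar t$ exchanged, gives a solution in $\varphi(\Lambda_1)$ with $z_{\bar t}=0$, that is, with $z_t=1$. The set $\varphi(\Lambda_1)$ is connected, so it is contained in $\Gamma$ by {\sf (C.2)}. Thus $\Lambda_1\subseteq\Lambda$, and equality follows from Corollary~\ref{cor:Lambda}.
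\end{proof}

\begin{proposition}\label{prop:three}
Every weakly stable component of $\tG$ is one of $\Lambda\ast\{0\}$, $\{0\}\ast\Lambda$ and $\Lambda\ast\Lambda$. The index of $\Lambda\ast\Lambda$ is odd.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:tremble}. By Lemma~\ref{lem:sandwich}, all other components have index $0$. The first two components are exchanged by swapping the players, so they have the same index. By {\sf (F.3)}, $\ind(\Lambda\ast\Lambda)=1-2\,\ind(\Lambda\ast\{0\})$.
\end{proof}

\noindent For $w\in\{0,1\}^k$, let $\widetilde B_w=\{v,v'\mid v\in B_w\}$. These sets of strategies are pairwise disjoint.

\begin{proposition}\label{prop:mass}
Let $\sigma$ lie in a weakly stable component of $\tG$. Then for each player $i$,
\[
\sigma_i(\widetilde B_b)\ge\frac{H}{H+|V_0|},\qquad\sigma_i(\widetilde B_w)=0\quad\text{for all }w\ne b .
\]
\end{proposition}

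\begin{proof}
Let $(\mu,\nu)\in\Lambda$ and $z=\varphi(\mu,\nu)$. By {\sf (C.3)} and Lemma~\ref{lem:phi}, both $z$ and $\mu$ equal $1$ on $B_b$, vanish on the other blocks, and are at most $1$ on $V_0$. So each has at least the fraction $H/(H+|V_0|)$ of its total on $B_b$. The same holds for $\nu$, which is proportional to $z$. By Lemma~\ref{lem:homeo} and Proposition~\ref{prop:three}, each half of $\sigma_i$ is zero or a positive multiple of such a vector $\mu$ or $\nu$.
\end{proof}

\section{Complexity Results}\label{sec:results}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
For arbitrary bimatrix games, the following can be done in polynomial space:
\begin{enumerate}
\item[{\sf (1)}] Compute the index of the component of a given rational equilibrium.
\item[{\sf (2)}] Find a rational equilibrium in a component of positive index.
\item[{\sf (3)}] Decide whether a given strategy is played in some component of non-zero index.
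\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\R$ and $\C$ are positive, and number the rows and the columns from $1$. For a set $I$ of rows and a set $J$ of columns, let $N(I,J)$ be the set of profiles $\sigma$ with the following properties: $\sigma_1$ is supported in $I$, $\sigma_2$ is supported in $J$, and all strategies in $I$ and $J$ are best-responses. These sets are polytopes, and their union is $\NE(\G)$. So the components of $\G$ correspond to those of the intersection graph of the non-empty polytopes. The vertices of this graph have names of polynomial length, and adjacency is tested by linear programming. By Savitch's theorem, we can test in polynomial space whether two of the polytopes lie in the same component.

To compute indices, define $\G_\eta=\langle\R^\eta,\C^\eta\rangle$ by $\R^\eta[i,j]=\R[i,j]+\eta^i$ and $\C^\eta[i,j]=\C[i,j]+\eta^j$. We claim that $\G_\eta$ is non-degenerate for all small $\eta>0$. Suppose that a mixed strategy $\sigma_2$ with support $J$ has a set $I$ of $|J|+1$ best-responses, of utility $c$. Then
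\[
\sum_{j\in J}\R[i,j]\,\sigma_2(j)-c=-\eta^i\quad(i\in I),\qquad\sum_{j\in J}\sigma_2(j)=1 .
\]
There is one more equation than there are unknowns, and the left-hand sides do not involve $\eta$. A fixed linear dependence among the left-hand sides gives a non-trivial linear relation among $1$ and the distinct powers $\eta^i$. This holds for only finitely many $\eta$. There are finitely many pairs $(I,J)$, and the same argument applies to the other player. The claim follows.

Now let $|I|=|J|$, and consider the indifference equations of $\G_\eta$ on the supports $I$ and $J$, written as above. Their coefficient matrix does not depend on $\eta$. If it is singular, then by {\sf (F.1)} these are not the supports of an equilibrium for any small $\eta>0$. Otherwise the solution $\sigma(\eta)$ is a vector of polynomials in $\eta$, computable in polynomial time. Call $(I,J)$ {\it persistent} if $\sigma(\eta)$ is an equilibrium of $\G_\eta$ with supports $I$ and $J$ for all small $\eta>0$. Persistence and the index in {\sf (F.1)} are determined by the signs, for small $\eta>0$, of polynomials in $\eta$ that are computable in polynomial time. Each sign is that of the lowest non-zero coefficient, if there is one.

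For all small $\eta>0$, the equilibria of $\G_\eta$ are exactly the points $\sigma(\eta)$ of the persistent pairs. Each converges to the point $\sigma(0)$ of the corresponding polytope $N(I,J)$. By {\sf (F.2)}, $\ind(\K)$ is the sum of the indices of the persistent pairs with $N(I,J)\subseteq\K$. We compute this sum in polynomial space by enumerating all pairs.

For {\sf (1)}, start from the pair of supports of the given equilibrium. For {\sf (2)}, enumerate the non-empty polytopes until one lies in a component of positive index, and output a vertex of it. Such a component exists by {\sf (F.3)}. For {\sf (3)}, enumerate the polytopes in components of non-zero index, and maximize the probability of the given strategy over each.
\end{proof}

\subsection{The Search Problem}

\begin{theorem}\label{thm:search}
For every stability notion $\Pi$, {\sf STABLE NASH}$(\Pi)$ is $\PSPACE$-complete. It remains $\PSPACE$-hard, with a single oracle call, when restricted to symmetric win-lose bimatrix games.
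\end{theorem}

\begin{proof}
A component of positive index has property $\Pi$, so Proposition~\ref{prop:upper} gives the upper bound. For hardness, construct $\tG$ from one formula, with $k=H=1$. Any valid output $\sigma$ lies in a weakly stable component. By Proposition~\ref{prop:mass}, the formula is true if and only if $\sigma_1(\widetilde B_1)>0$.
\end{proof}

\noindent The same proof shows that finding an equilibrium in a component of positive index is $\PSPACE$-complete. We also obtain:

\begin{corollary}
Unless $\NP=\PSPACE$, there is no stability notion $\Pi$ for which {\sf STABLE NASH}$(\Pi)$ reduces in polynomial time to a total $\NP$ search problem. In particular, unless $\NP=\PSPACE$, it is not in $\PPAD$.
\end{corollary}

\begin{proof}
Given such a reduction, we could evaluate a formula in $\NP$ by guessing and verifying solutions of the search problem.
\end{proof}

\subsection{Approximation}

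\begin{theorem}\label{thm:approx}
Fix a stability notion $\Pi$ and a rational $\varepsilon\in[0,1)$. Then {\sf $\varepsilon$-STABLE NASH}$(\Pi)$ is $\PSPACE$-complete, even when restricted to symmetric win-lose bimatrix games.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:search}. For hardness, set $\delta=1-\varepsilon$, $\ell=\lceil2/\delta\rceil$ and $k=2\ell$. Given $k$ formulas, construct $\tG$ with $H=\lceil2|V_0|/\delta\rceil$. Let $\tau$ be a valid output. By Proposition~\ref{prop:mass},
\[
\tau_1(\widetilde B_b)\ge1-\frac\delta2-\varepsilon=\frac\delta2 .
\]
At most $\ell$ of the disjoint sets $\widetilde B_w$ have probability at least $\delta/2$. So one oracle call yields a list of at most $\ell$ vectors that contains the vector of truth values. The same holds for fewer than $k$ formulas, by repeating one of them.

We use such lists to evaluate a formula $\Phi$. We maintain a set $Q$ of at most $\ell$ formulas, all with the same number of quantifiers. We also maintain the table of a function $g:\{0,1\}^Q\to\{0,1\}$ that maps their vector of truth values to the truth value of $\Phi$. Initially $Q=\{\Phi\}$ and $g$ is the identity.

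In one round, replace each member of $Q$ by the two formulas obtained by fixing its first variable. This gives a set $Q'$ of at most $2\ell$ formulas. Their truth values determine those of $Q$. So we can tabulate a function $g'$ on $\{0,1\}^{Q'}$ that maps their vector of truth values to the truth value of $\Phi$. Obtain a list of at most $\ell$ candidates for this vector.

Choose a non-empty set of at most $\ell$ coordinates on which the candidates are pairwise different. Such a set is found greedily: as long as two candidates agree on the chosen coordinates, add a coordinate that separates them, which increases the number of distinct restrictions. Let the new $Q$ consist of the formulas at the chosen coordinates. Let the new $g$ map the restriction of each candidate $w$ to $g'(w)$, and all other vectors to $0$. The true vector is a candidate, so the invariant is preserved.

Each round removes one quantifier and takes polynomial time, since $\ell$ is a constant. When no quantifier remains, evaluate the members of $Q$ directly and apply $g$.
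\end{proof}

\subsection{Decision Problems}

\begin{theorem}\label{thm:decision}
Restricted to symmetric win-lose bimatrix games:
\begin{enumerate}
\item[{\sf (1)}] For every stability notion $\Pi$, the problems {\sf IS STABLE}$(\Pi)$ and {\sf $\exists$ STABLE WITH GIVEN STRATEGY}$(\Pi)$ are $\PSPACE$-hard under many-one reductions. They are $\PSPACE$-complete when $\Pi$ is the property of having non-zero index.
\item[{\sf (2)}] {\sf INDEX} is $\PSPACE$-complete, and it is $\PSPACE$-hard to compute the parity of the index.
\end{enumerate}
For {\sf IS STABLE}$(\Pi)$ and {\sf INDEX}, hardness holds even if the given equilibrium is symmetric.
\end{theorem}

\begin{proof}
The upper bounds are in Proposition~\ref{prop:upper}. For hardness, construct $\tG$ from one formula, with $k=H=1$. Take the solution $z=z^1$ from {\sf (C.4)}. Let $\mu$ be the indicator vector of its support, and let $\nu=z/(|z|-1)$. By Lemmas~\ref{lem:phi} and~\ref{lem:homeo},
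\[
\sigma=h^{-1}\bigl((\mu,\nu),(\mu,\nu)\bigr)
\]
is a symmetric rational equilibrium of $\tG$, computable in polynomial time. Let $s$ be the single node of $B_1$, viewed as a strategy in the first half. The latch has value $1$ at $z$, so $z_s=1$ and $\sigma_1(s)>0$.

Assume first that the formula is true. Then $z\in\Gamma$, so $\sigma\in\Lambda\ast\Lambda$. By Proposition~\ref{prop:three}, this component has odd index, and hence property $\Pi$. Both decision problems have the answer yes.

Assume now that the formula is false. By Proposition~\ref{prop:mass}, no equilibrium in a weakly stable component plays $s$. So both decision problems have the answer no. In particular, the component of $\sigma$ is not weakly stable, and its index is $0$ by Lemma~\ref{lem:sandwich}.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

Unless $\NP=\PSPACE$, strategic stability is harder to achieve than properness, even with two players, symmetry and utilities in $\{0,1\}$. Our proof locates the difficulty in the requirement that {\em one} component answers {\em all} trembles. It uses only two kinds of trembles for each half of the game, and the hard part is to tell which of the resulting equilibria are connected.

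This also marks the limits of the results. The original definition in~\cite{KM86} allows a stable set to meet several components. Our lower bounds concern the stable sets inside one component, and they say nothing about the others.

\begin{openproblem}
What is the complexity of finding an equilibrium of a bimatrix game that belongs to some minimal prestable set, when the set may meet several components?
\end{openproblem}

\noindent Our upper bound finds a component that contains a Mertens-stable set, but it does not describe the set.

\begin{openproblem}
Can one find a point of a Mertens-stable set of a bimatrix game in polynomial space? Can one decide in polynomial space whether a given component contains such a set?
\end{openproblem}

\noindent Finally, many applications concern game trees with generic utilities, in which the outcome is constant on each component. Our construction does not produce such games.

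\begin{openproblem}
What is the complexity of finding a stable outcome of a two-player game in extensive form with generic utilities?
\end{openproblem}

\end{document}
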